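# A Determinant Formula for Bayesian Multi-Source Detection under Arbitrary Correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Couillet and Debbah computed the Bayesian detection ratio for Gaussian sources observed through an i.i.d. Gaussian channel. We allow the channel and the signals to have arbitrary covariances, with any number of sources. We give an exact integral for the ratio and show that, in the weak-signal regime, it reduces to an explicit constant divided by one determinant, with vanishing relative error. This reduction holds if and only if a single channel-hardening parameter tends to zero. It also gives a closed form for unknown noise power, and the optimal detection rate at every signal-to-noise ratio. Finally, an efficient formula valid for every observation is impossible unless P = NP, even when the only structure is that the sensors have five different gains.

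## I. Introduction

A sensor array that monitors a frequency band must decide whether its samples contain signals or only noise. Once priors are assigned to the channel and the signals, the optimal rule thresholds the ratio $C$ of the two marginal likelihoods. Couillet and Debbah [1, Theorems 1 and 2] computed $C$ for $M$ sources, $N$ sensors and $L$ samples. They assumed $M\le N<L$, a known noise power, and i.i.d. channel and signal entries. They also pointed out two difficulties. A structured channel brings the eigenvectors of the data into the answer, and their method gives no closed form when the noise power is unknown.

Later exact formulas, such as those of Rusek, Lozano and Jindal [2] and Alfano *et al.* [3], still rest on unitary invariance. In large dimension, Onatski, Moreira and Hallin [4] and Onatski [5] expressed the likelihood ratio through log-determinants and found its log-normal limit. They treat a fixed number of isotropic sources, with $N$ proportional to $L$, and theirs are the results closest to ours. Log-normal limits for non-Gaussian priors appear in [6], [7]. For structured models, Zhang and Mondelli [8] found the estimation threshold of one source under Kronecker correlation, and De and Kunisky [9] proved detection lower bounds under variance profiles. Neither work evaluates the ratio. To our knowledge, no closed form was available for general correlation.

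In this work we evaluate $C$ for all centered circular Gaussian priors on the channel and the signals. These are the maximum entropy priors for given covariances. The answer involves a matrix analogous to the Bethe Hessian of graph clustering [10]. The proofs borrow the conditional second moment method [11], contraction estimates in the style of the fourth moment theorem [12], the stochastic calculus approach of [13], [14], and an inequality of Nazarov, Sodin and Volberg [15].

Section II summarizes the results and Section III sets up the model. Section IV computes the ratio, and Section V treats performance and complexity. Sections VI and VII discuss limitations and conclude.

*Notation.* The adjoint is $(\cdot)^*$. The Euclidean or operator norm is $\|\cdot\|$, and the Frobenius norm is $\|\cdot\|_F$. A standard vector has i.i.d. $\mathcal{CN}(0,1)$ entries, and $\Phi$ is the standard normal distribution function. Limits are taken along an arbitrary sequence of models, in which the dimensions, the covariances and the noise power may all vary.

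## II. Main Results

Our main result, Theorem 2, is easiest to read for independent sources and unit noise power. Let source $m$ have spatial covariance $R_m$ and temporal covariance $T_m$, and let $Y$ be the $N\times L$ matrix of samples. Then

$$
C(Y)=(1+o_P(1))\,e^{-V_0/2}\prod_{m=1}^M
\frac{e^{\operatorname{tr}R_m\operatorname{tr}T_m}}
{\det\begin{pmatrix}I+(\operatorname{tr}T_m)R_m&-R_m^{1/2}YT_m^{1/2}\\-T_m^{1/2}Y^*R_m^{1/2}&I+(\operatorname{tr}R_m)T_m\end{pmatrix}},
\tag{1}
$$

where

$$
V_0=-\sum_{m,m'=1}^M\log\big(1-\operatorname{tr}(R_mR_{m'})\operatorname{tr}(T_mT_{m'})\big).
$$

There are two hypotheses. The first is that the received energy, weighted by its covariance, has relative variance $\delta^2\to0$. Theorem 3 shows that this is necessary. The second is that $V_0$ stays bounded, which is exactly the regime where detection errors do not vanish. The covariances need not commute, and no relation among $M,N,L$ is imposed. Theorem 2 also allows arbitrary correlation between the sources.

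The closed form is a constant times the value, at one point, of the integrand in an exact formula (Theorem 1). Theorem 4 extends it to unknown noise power. Theorem 5 gives the optimal detection rate at every signal-to-noise ratio (SNR), and shows that a determinant test attains it. Theorem 6 shows that evaluating $C$ for every observation is NP-hard.

## III. Signal Model

The hypotheses are

$$
\mathcal H_0:\ Y=\sigma\Theta,\qquad \mathcal H_1:\ Y=HS+\sigma\Theta .
$$

The noise $\Theta$ is standard. The channel $H\in\mathbb C^{N\times M}$ and the signal $S\in\mathbb C^{M\times L}$ are centered circular Gaussian, with arbitrary known covariances, possibly singular. The three matrices are independent. We write $\mathbb P_i,\mathbb E_i$ for probability and expectation under $\mathcal H_i$.

Put $n=NL$, $y=\operatorname{vec}(Y)/\sigma$, $x=\operatorname{vec}(HS)/\sigma$ and $\theta=\operatorname{vec}\Theta$. Write $H$ as a linear function of $\bar\xi$ and $S$ as a linear function of $\eta$, where $\xi\in\mathbb C^{NM}$ and $\eta\in\mathbb C^{ML}$ are independent and standard. There are then known matrices $A_1,\dots,A_n$ such that

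$$
x_k=\xi^*A_k\eta,\qquad y^*x=\xi^*A(y)\eta,\qquad A(y):=\sum_k\bar y_kA_k .
\tag{2}
$$

With $\mathbb E_x$ denoting integration over $(\xi,\eta)$, the detection ratio is

$$
C(y)=\mathbb E_x\,\ell_x(y),\qquad \ell_x(y)=e^{2\operatorname{Re}y^*x-\|x\|^2}.
$$

Let $\Sigma=\mathbb E\,xx^*\neq0$, $\tau=\operatorname{tr}\Sigma$ and $\beta=\|\Sigma\|_F$. The weighted energy $p=x^*\Sigma x=\|A(x)\|_F^2$ has mean $\beta^2$. The *hardening parameter* is defined by

$$
\delta^2=\operatorname{Var}(p)/\beta^4 .
$$

It does not depend on $\sigma$.

The remaining quantities come from the tensor

$$
K(i,j,i',j')=\sum_kA_k(i,j)\overline{A_k(i',j')} .
$$

We arrange its entries as a matrix in three ways:

$$
K_{(i,j),(i',j')},\qquad F_{(i,i'),(j,j')},\qquad G_{(i,j'),(i',j)} .
$$

The matrix $K$ has the same nonzero eigenvalues as $\Sigma$, so all three have Frobenius norm $\beta$. The matrix $F$ represents the map $X\mapsto\sum_kA_kXA_k^*$, and $G$ is Hermitian.

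Let $\Gamma_1$ and $\Gamma_2$ be the partial traces of $K^2$ over the indices $j$ and $i$ respectively. Since $p=(\xi\otimes\bar\eta)^*K^2(\xi\otimes\bar\eta)$, we have the orthogonal decomposition

$$
p-\beta^2=(\xi^*\Gamma_1\xi-\beta^2)+(\bar\eta^*\Gamma_2\bar\eta-\beta^2)+\operatorname{tr}\big[K^2\big((\xi\xi^*-I)\otimes(\bar\eta\bar\eta^*-I)\big)\big].
\tag{3}
$$

Therefore

$$
\delta^2\beta^4=\|\Gamma_1\|_F^2+\|\Gamma_2\|_F^2+\operatorname{tr}\Sigma^4 .
\tag{4}
$$

For independent sources with common covariances $R,T$, this gives $\delta^2=e_Re_T+(e_R+e_T)/M$, where $e_R=\operatorname{tr}R^4/(\operatorname{tr}R^2)^2$. In the model of [1],

$$
\delta^2=\frac1{NL}+\frac1{MN}+\frac1{ML}.
$$

Put $\rho=\|F\|$. We claim that $\|G\|\le\rho$. Using the singular value decomposition, write any matrix $Z$ as $Z_1Z_2^{\mathsf T}$ with $\|Z_1Z_1^*\|_F=\|Z_2Z_2^*\|_F=\|Z\|_F$. With $X_k=Z_1^*A_kZ_2$,

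$$
|\langle Z,GZ\rangle|=\Big|\sum_k\operatorname{tr}X_k\bar X_k\Big|\le\sum_k\|X_k\|_F^2=\langle Z_1Z_1^*,F(Z_2Z_2^*)\rangle\le\rho\|Z\|_F^2 .
$$

We may thus define, for $|t|<1/\rho$,

$$
\begin{aligned}
V(t)&=-\log\det(I-t^2F^*F)-\log\det(I-t^2G^2)-t^2\beta^2,\\
W(t)&=\tfrac12V(t)+\operatorname{tr}\big(\operatorname{artanh}(tG)-tG\big).
\end{aligned}
$$

Write $V=V(1)$ and $W=W(1)$, with $V=\infty$ if $\rho\ge1$. Both $\beta^2$ and $-\log(1-\rho^2)$ are at most $V$.

## IV. Signal Detection

### A. Known noise variance

#### 1) The exact ratio

Here we take $\sigma=1$, after dividing $Y$ and $H$ by $\sigma$. For $M\times M$ matrices $P,P'$, let $B(y;P,P')$ be the matrix of the following sesquilinear form in $(\xi,\eta)$:

$$
\|\xi\|^2+\|\eta\|^2+\operatorname{tr}(P'H^*H)+\operatorname{tr}(PSS^*)-2\operatorname{Re}y^*x .
$$

**Theorem 1.** *Choose $c>0$ such that $2c\|S\|_F^2\le\|\eta\|^2$ for all $\eta$, and let $\gamma=2\|y\|^2/c$. For all dimensions and covariances,*

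$$
C(y)=\lim_{\varepsilon\downarrow0}\frac1{(2\pi)^{M^2}}\int_{P\succ-cI}\int
\frac{e^{\operatorname{tr}P(\gamma I+\mathrm iZ)-\varepsilon\operatorname{tr}Z^2}}{\det B(y;P,\gamma I+\mathrm iZ)}\,dZ\,dP,
\tag{5}
$$

*where $P,Z$ are Hermitian and carry the Lebesgue measure of the Frobenius norm. If $M=1$, $R=\mathbb E\,HH^*\succ0$ and $T=\mathbb E\,S^*S$, then*

$$
C=\frac1{\det R}\int_0^\infty\frac1{\det(I+aT)}\sum_{l=1}^N\frac{e^{a\mu_l(a)}}{\prod_{i\ne l}(\mu_l(a)-\mu_i(a))}\,da,
\tag{6}
$$

*where the $\mu_l(a)$ are the eigenvalues of $YT(I+aT)^{-1}Y^*-R^{-1}$. The sum is extended by continuity when eigenvalues coincide.*

*Proof.* We have $2|y^*x|\le\gamma\|H\|_F^2+\frac c2\|S\|_F^2$. So on the domain of (5), the real part of the form is at least $\|\xi\|^2+\|\eta\|^2/4$, and $1/\det B$ is an absolutely convergent Gaussian integral.

Integrating over $Z$ produces $e^{\gamma\operatorname{tr}\Delta}$ times the centered Gaussian density of variance $2\varepsilon$ at $\Delta=P-H^*H$. After completing the square, the expression under the limit is

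$$
e^{\varepsilon\gamma^2M}\,\mathbb E\big[e^{2\operatorname{Re}y^*x-\operatorname{tr}PSS^*};\,P\succ-cI\big].
$$

Here $P=H^*H+\Delta$ and $\Delta=2\varepsilon\gamma I+\sqrt{2\varepsilon}Z_0$, with $Z_0$ an independent standard Gaussian Hermitian matrix. The integrand tends to $\ell_x(y)$.

To dominate it, put $b=\operatorname{tr}(P+cI)SS^*\ge0$. Then $\|x\|^2\le b+\|\Delta\|\|S\|_F^2$, so the exponent is at most $\|y\|^2(1+2\|\Delta\|/c)+\frac34\|\eta\|^2$. Dominated convergence gives (5).

For $M=1$, integrating out $S$ leaves $\det(I+aT)^{-1}\exp(H^*YT(I+aT)^{-1}Y^*H)$, with $a=\|H\|^2$. On the sphere $\|H\|^2=a$, the squared moduli of the coordinates in any orthonormal basis are uniform on a simplex. The Hermite–Genocchi formula for divided differences then gives (6). ∎

In the i.i.d. case, the substitution $\lambda=\sigma^2(1+a)$ turns (6) into Theorem 1 of [1]. That statement carries an extra normalizing factor $1/N$, which does not affect the test.

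#### 2) The closed form

At $P=\mathbb E\,H^*H$ and $P'=\mathbb E\,SS^*$, the function $e^{\operatorname{tr}PP'}/\det B(y;P,P')$ equals

$$
D(y)=\frac{e^\tau}{\det B(y)},\qquad
B(y)=\begin{pmatrix}I+\sum_kA_kA_k^*&-A(y)\\-A(y)^*&I+\sum_kA_k^*A_k\end{pmatrix}.
$$

We use this definition for every $\sigma$, and set $D(y)=\infty$ when $B(y)$ is not positive definite.

**Theorem 2.** *Suppose that $\delta\to0$ and $V$ is bounded, and let*

$$
\widehat C(y)=e^{-W}D(y).
$$

*Then $\widehat C/C\to1$ in probability under both hypotheses. If $V\to v$, then $\log C$ converges in law to $\mathcal N(-v/2,v)$ under $\mathcal H_0$ and to $\mathcal N(v/2,v)$ under $\mathcal H_1$.*

The starting point is an identity. Define

$$
U=\|x\|^2-\xi^*\Big(\sum_kA_kA_k^*\Big)\xi-\eta^*\Big(\sum_kA_k^*A_k\Big)\eta+\tau .
$$

Multiplying $\ell_x$ by $e^U$ cancels its quartic term, so Gaussian integration gives

$$
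D(y)=\mathbb E_x\big[\ell_x(y)e^U\big].
\tag{7}
$$

Thus $D/C$ is the posterior mean of $e^U$. We will show that the data carry asymptotically no information about $U$.

We need two lemmas, proved in Appendices A and B. Take independent copies $(\xi^a,\eta^a)$, with corresponding variables $x^a$ and $U_a$, and put $Q_{ab}=2\operatorname{Re}(x^a)^*x^b$.

**Lemma 1.** *Suppose that $\delta\to0$, $\beta$ is bounded and $\rho\le\rho_0<1$. Suppose also that the Taylor coefficients of $V(\cdot)$ and $W(\cdot)$ converge to those of $V_\infty$ and $W_\infty$. Then any finite family of the variables $U_a$ and $Q_{ab}$, $a<b$, converges in law and in moments to a family of independent variables. For $|s|<1/\rho_0$, the limits satisfy*

$$
\mathbb Ee^{sU_\infty}=e^{W_\infty(s)},\qquad \mathbb Ee^{sQ_\infty}=e^{V_\infty(s)}.
$$

In finite dimension $\mathbb Ee^U$ is infinite, so the tail of (7) cannot be bounded by its expectation. The second lemma controls it deterministically.

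**Lemma 2.** *Let $\kappa=36^4$ and $u>0$, and put*

$$
\Lambda=\mathbb E_x[\ell_x(y)e^U;\,|U|\le u],\qquad \Lambda'=\mathbb E_x[\ell_x(y)e^U;\,u<|U|\le\kappa u].
$$

*If $\Lambda'<\Lambda$, then $B(y)\succ0$ and $\Lambda\le D(y)\le\Lambda/(1-\Lambda'/\Lambda)$.*

*Proof of Theorem 2.* By passing to subsequences, we may assume the hypotheses of Lemma 1.

*Step 1: truncation.* By (2), whenever $|s|\,\|A(x^1)\|<1$,

$$
\mathbb E[e^{sQ_{12}}\mid x^1]=\det\big(I-s^2A(x^1)A(x^1)^*\big)^{-1}.
\tag{8}
$$

Comparing coefficients gives $\mathbb E\|A(x)\|^{2m}\le\mathbb EQ_{12}^{2m}/(2m)!$. Fix $\rho_1\in(\rho_0,1)$. By Lemma 1,

$$
\limsup\mathbb P(\|A(x)\|>\rho_1)\le\rho_1^{-2m}\,\mathbb EQ_\infty^{2m}/(2m)!,
$$

and the right side tends to zero as $m\to\infty$. Also $\mathbb P(p>2\beta^2)\le\delta^2$. Hence the event $\{\|A(x)\|\le\rho_1,\ p\le2\beta^2\}$ has probability tending to one.

Let $\widetilde{\mathbb E}$ denote expectation with each copy conditioned on this event, and put $\widetilde C=\widetilde{\mathbb E}_x\ell_x$. The limit laws of Lemma 1 are unchanged, and $\mathbb E_0|C-\widetilde C|\to0$. By (8), $\widetilde{\mathbb E}e^{sQ_{12}}$ is bounded for each $|s|<1/\rho_1$. Each such exponential is therefore uniformly integrable.

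*Step 2: decoupling.* Fix $t\in(0,1]$. Let $w$ be either $e^{sQ_{01}}$ with $|s|<1/\rho_1$, or $g(U_1)$ with $g$ bounded and almost surely continuous at $U_\infty$. Let $\bar w$ be the mean of the limit of $w$. We claim that

$$
\widetilde{\mathbb E}_{x^1}\big[\ell_{\sqrt t\,x^1}(\theta)(w-\bar w)\big]\to0\quad\text{in }L^1(\theta,x^0).
\tag{9}
$$

For bounded $w$, the second moment of the left side is

$$
\widetilde{\mathbb E}\big[e^{tQ_{12}}(w_1-\bar w)(w_2-\bar w)\big],
$$

where $w_a$ is $w$ evaluated on copy $a$. The three factors are asymptotically independent by Lemma 1, and their product is uniformly integrable. So this moment tends to zero. For $w=e^{sQ_{01}}$, apply this argument to $\min(w,k)$. The resulting $L^1$ error vanishes uniformly as $k\to\infty$.

*Step 3: the determinant.* Choose $u$ so that $u$ and $\kappa u$ are not atoms of $|U_\infty|$. Apply (9) with $t=1$ to the two bounded weights of Lemma 2. Removing the conditioning costs $o(1)$ in $L^1(\mathbb P_0)$, and $\mathbb E_0|f|=\mathbb E_1|f/C|$ for any $f$. Hence, in $\mathbb P_1$-probability,

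$$
\Lambda/C\to\mathbb E[e^{U_\infty};|U_\infty|\le u],\qquad
\Lambda'/C\to\mathbb E[e^{U_\infty};u<|U_\infty|\le\kappa u].
$$

As $u\to\infty$, these limits tend to $e^{W_\infty(1)}$ and $0$. Lemma 2 gives $\widehat C/C\to1$ under $\mathcal H_1$.

*Step 4: the limit law.* Draw $x^0$ from the conditioned prior and observe $y_t=tx^0+b_t$, where $b$ is a standard complex Brownian motion. Let $\hat x_t$ be the posterior mean of $x^0$. Itô's formula gives the estimator-correlator identity [13]

$$
\log\widetilde C(y_1)=\mathcal M_1+\tfrac12\langle\mathcal M\rangle_1,\qquad
\langle\mathcal M\rangle_1=\int_0^12\|\hat x_t\|^2dt,
$$

where $\mathcal M$ is a continuous martingale. Fix $t\in(0,1]$ and consider the convex function

$$
\phi(s)=\log\widetilde{\mathbb E}_{x^1}\big[\ell_{\sqrt t\,x^1}(b_t/\sqrt t)\,e^{sQ_{01}}\big].
$$

It satisfies $\phi'(t)=2\operatorname{Re}(x^0)^*\hat x_t$. Also $e^{\phi(t)}$ is the likelihood ratio at time $t$, so $\mathbb Ee^{-\phi(t)}=1$.

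By (9), $e^{\phi(s)}-e^{V_\infty(s)-V_\infty(t)}e^{\phi(t)}\to0$ in $L^1$. Multiplying by the tight variable $e^{-\phi(t)}$ shows that $\phi(s)-\phi(t)\to V_\infty(s)-V_\infty(t)$ in probability. By convexity, $\phi'(t)\to V_\infty'(t)$ in probability.

For $0<h<1/\rho_1-1$, convexity and the Cauchy–Schwarz inequality give, uniformly in $t$,

$$
\mathbb Ee^{h|\phi'(t)|/2}\le\sum_\pm\mathbb Ee^{(\phi(t\pm h)-\phi(t))/2}\le\sum_\pm\big(\widetilde{\mathbb E}e^{(t\pm h)Q_{01}}\big)^{1/2}=O(1).
$$

So $2\|\hat x_t\|^2=\mathbb E[\phi'(t)\mid y_t]\to V_\infty'(t)$ in $L^1$, and $\langle\mathcal M\rangle_1\to V_\infty(1)=v$ in $L^1$. The martingale central limit theorem gives the limit $\mathcal N(v/2,v)$. By Step 1, the same limit holds for $\log C$ under $\mathcal H_1$.

The limit of $1/C$ has mean one. By Le Cam's first and third lemmas, $\mathbb P_0$ is contiguous to $\mathbb P_1$, and the limit of $\log C$ under $\mathcal H_0$ is $\mathcal N(-v/2,v)$. Contiguity also transfers Step 3 to $\mathcal H_0$. ∎

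To obtain (1), take independent sources. Up to complex conjugation, $B(y)$ is then the direct sum of the blocks in (1). The matrices $F$ and $G$ split into blocks indexed by pairs $(m,m')$.

- The block of $F$ has rank at most one, with squared singular value $\operatorname{tr}(R_mR_{m'})\operatorname{tr}(T_mT_{m'})$.
- The matrix $G$ exchanges the blocks $(m,m')$ and $(m',m)$, acting with norm $\|R_m^{1/2}R_{m'}^{1/2}\|\,\|T_m^{1/2}T_{m'}^{1/2}\|$.

Thus $\|G\|\le\max_m\|R_m\|\|T_m\|\le\|\Sigma\|\le\sqrt\delta\,\beta$. When $V_0$ is bounded and $\delta\to0$, it follows that $V=V_0+o(1)$ and $W=V_0/2+o(1)$.

#### 3) Necessity of hardening

**Theorem 3.** *There are absolute constants $\beta_0,c_0>0$ with the following property. Tune $\sigma$ so that $\beta\le\beta_0$ is constant along the sequence. Suppose that $D/(cC)\to1$ in $\mathbb P_1$-probability for some deterministic numbers $c$. Then $\limsup\delta^2\le c_0\beta$.*

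*Consequently, $\widehat C/C\to1$ for every choice of noise levels with $V$ bounded if and only if $\delta\to0$.*

*Proof.* All constants in $O(\cdot)$ below are absolute. The moments of Gaussian polynomials of bounded degree are equivalent, so $U$, $Q_{12}$ and $\sqrt p$ have $L^k$ norms $O(\beta)$ for each fixed $k$. The event $\mathcal G=\{|U|\le1,\ p\le1/16\}$ thus has probability $1-O(\beta^{10})$. Put

$$
C_g=\mathbb E_x[\ell_x;\mathcal G],\quad D_g=\mathbb E_x[\ell_xe^U;\mathcal G],\quad w=D_g/C_g\in[e^{-1},e],\quad \epsilon=1-C_g/C .
$$

Then $\mathbb E_1\epsilon=O(\beta^{10})$. With $u=1$ in Lemma 2, we have $0\le\Lambda-D_g\le e\,\epsilon C$ and $\Lambda'\le e^\kappa\epsilon C$. So $D/C=w+O(\epsilon)$ whenever $\epsilon$ is below an absolute constant. The hypothesis now gives $c=O(1)$ eventually, and

$$
\mathbb E_1|w-c|^2=O(\beta^{10})+o(1).
$$

By Hölder's inequality and (8), $\mathbb E_0C_g^3\le\mathbb E[e^{3Q_{12}};\,(\xi^1,\eta^1)\in\mathcal G]\le16/7$. By Cauchy–Schwarz, both $\mathbb E_0(D_g-cC_g)$ and $\mathbb E_0[(D_g-cC_g)C_g]$ are $O(\beta^5)+o(1)$. Eliminating $c$ gives

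$$
\mathbb E_0[D_gC_g]\,\mathbb E_0C_g-\mathbb E_0D_g\,\mathbb E_0C_g^2=O(\beta^5)+o(1).
\tag{10}
$$

These four expectations are those of $e^{U_1+Q_{12}}$, $1$, $e^{U_1}$ and $e^{Q_{12}}$, with the copies restricted to $\mathcal G$. Expand the exponentials to order four and then remove the restrictions. By (8) and Cauchy–Schwarz, both operations cost $O(\beta^5)$.

Given the first copy, $Q_{12}$ is symmetric with second moment $2p$. The left side of (10) is therefore

$$
\operatorname{Cov}(U,p)+\tfrac12\operatorname{Cov}(U^2,p)+O(\beta^5).
$$

By (3), $\operatorname{Cov}(U,p)=\operatorname{tr}\Sigma^3$. Given $\eta$, we have $U=\xi^*X\xi-\operatorname{tr}X$ for a Hermitian matrix $X$ with $\mathbb EX^2=\Gamma_1$. Hence the first term of (3) has covariance $2\,\mathbb E\operatorname{tr}X^2\Gamma_1=2\|\Gamma_1\|_F^2$ with $U^2$. The second term likewise gives $2\|\Gamma_2\|_F^2$. The third gives $O(\beta^2\sqrt{\operatorname{tr}\Sigma^4})$, by Cauchy–Schwarz. Since $\operatorname{tr}\Sigma^4\le\beta\operatorname{tr}\Sigma^3$,

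$$
\operatorname{tr}\Sigma^3+\|\Gamma_1\|_F^2+\|\Gamma_2\|_F^2\le\tfrac12\operatorname{tr}\Sigma^3+O(\beta^5)+o(1).
$$

For $\beta\le1/2$, identity (4) now gives $\delta^2\beta^4=O(\beta^5)+o(1)$. The last assertion follows by taking $\beta$ arbitrarily small and using Theorem 2. ∎

### B. Unknown noise variance or number of sources

Let $\sigma$ be drawn, under both hypotheses, from a fixed density $\varpi$ on $[\sigma_-,\sigma_+]\subset(0,\infty)$. Let $\overline C$ be the ratio of the resulting marginal densities of $Y$.

**Theorem 4.** *Suppose that $\delta\to0$ and that $V$, computed at $\sigma_-$, is bounded. Put $\hat\sigma^2=\|Y\|_F^2/n$. Under both hypotheses, and whatever the prior $\varpi$,*

$$
\overline C=(1+o_P(1))\,\Big[e^{\tau^2/(2n)}\,\widehat C\Big]_{\sigma=\hat\sigma}.
$$

*Proof.* First fix $\sigma$. The estimates for fixed $\sigma$ hold along any sequence in $[\sigma_-,\sigma_+]$, and hence uniformly. By (4), $\delta^2\ge1/n$, so $n\to\infty$. Put $a=\tau/\sqrt n\le\beta$.

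As in (3),

$$
\operatorname{Var}\|x\|^2=\Big\|\sum_k A_kA_k^*\Big\|_F^2+\Big\|\sum_k A_k^*A_k\Big\|_F^2+\beta^2 .
$$

The matrix $K$ has rank at most $n$. So for Hermitian $X$ with $\|X\|_F=1$,

$$
\big(\operatorname{tr}K(X\otimes I)\big)^2\le n\|K(X\otimes I)\|_F^2=n\operatorname{tr}\Gamma_1X^2\le n\delta\beta^2 .
$$

This bounds the first term of the variance by $n\delta\beta^2$, and the second is symmetric. Thus $\|x\|^2/\sqrt n=a+o_P(1)$.

Write $y=r\omega$ with $\|\omega\|=1$, and put $s=r-\sqrt n$. Under $\mathcal H_1$, given $(x,\omega)$, the density of $r$ is proportional to $r^{2n-1}\exp(-r^2+2r\operatorname{Re}x^*\omega)$. Moreover,

$$
\operatorname{Re}x^*\omega=(\|x\|^2+\operatorname{Re}x^*\theta)/r=a+o_P(1).
$$

By Laplace's method, up to $o(1)$ in total variation, $s$ is $\mathcal N(a/2,1/4)$ and independent of $\omega$. Under $\mathcal H_0$ the same holds with $a=0$. Let $C_\sigma^\circ(\omega)$ be the likelihood ratio of $\omega$ alone. Theorem 2 then gives, under $\mathcal H_0$,

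$$
\log\widehat C\big((\sqrt n+s)\omega\big)=\log C^\circ_\sigma(\omega)+2as-a^2/2+o_P(1).
$$

By (7), $\widehat C$ is even and convex, so it is nondecreasing along rays. Condition on $0<s<\varepsilon$, and then on $-\varepsilon<s<0$. These events are independent of $\omega$ and have positive limiting probability. Letting $\varepsilon\to0$ gives

$$
\log\widehat C(\sqrt n\,\omega)=\log C^\circ_\sigma(\omega)-a^2/2+o_P(1).
\tag{11}
$$

Now let $\sigma$ vary. Use the conditioned prior at $\sigma_-$, and put $\widetilde C_t=\widetilde{\mathbb E}_x\ell_{\sqrt t\,x}$ with $t=\sigma_-^2/\sigma^2$. Then $\mathbb E_0\widetilde C_t^2=O(1)$, and

$$
\mathbb E_0(\widetilde C_t-\widetilde C_{t'})^2=\widetilde{\mathbb E}\big[e^{tQ_{12}}+e^{t'Q_{12}}-2e^{\sqrt{tt'}Q_{12}}\big]=O(|t-t'|).
$$

So $\sigma\mapsto C_\sigma^\circ$ is asymptotically equicontinuous in $L^1$.

Partition $[\sigma_-,\sigma_+]$ into short cells, and freeze $a$ and $C_\sigma^\circ$ on each cell. We have $\hat\sigma=\sigma(1+s/\sqrt n)$, and dilations act continuously on $L^1$. On each cell, replacing $\sigma$ by $\hat\sigma$ therefore costs $o(1)$ in total variation. Refining the partition, we find that $(\hat\sigma,\omega)$ has density $\varpi(\hat\sigma)C^\circ_{\hat\sigma}(\omega)$ under $\mathcal H_1$ and $\varpi(\hat\sigma)$ under $\mathcal H_0$, up to $o(1)$ in $L^1$.

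Hence $\overline C=C^\circ_{\hat\sigma}(\omega)+o_P(1)$ under $\mathcal H_0$. There $\hat\sigma$ is independent of $\omega$, so (11) applies at $\sigma=\hat\sigma$, and $\log C^\circ_{\hat\sigma}$ is tight. This proves the claim under $\mathcal H_0$. The bound on $\mathbb E_0\widetilde C_t^2$ gives contiguity, which transfers it to $\mathcal H_1$. ∎

If the number of sources has a prior on a fixed number of candidate models, the ratio is the prior average of their ratios. When each model satisfies the hypotheses above, the same average of the closed forms is asymptotically exact.

## V. Performance and Complexity

### A. The optimal detection rate

Let $\widehat C_t$ be the closed form built from the matrices $\sqrt tA_k$. Its variance parameter is $V(t)$.

**Theorem 5.** *Suppose that $\delta\to0$, with $\sigma$ known and unrestricted. At false alarm rate $\alpha\in(0,1)$, the largest possible correct detection rate is*

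$$
\Phi\big(\Phi^{-1}(\alpha)+\sqrt V\big)+o(1).
$$

*Fix $v>0$, and choose $t\le1$ with $V(t)=v':=\min(V,v)$. If $V$ is bounded away from zero, the test that declares a signal when*

$$
\log\widehat C_t(y)>-v'/2+\sqrt{v'}\,\Phi^{-1}(1-\alpha)
$$

*has false alarm rate $\alpha+o(1)$ and detection rate at least $\Phi(\Phi^{-1}(\alpha)+\sqrt{v'})-o(1)$.*

*Proof.* The number $t$ exists because $V(\cdot)$ increases continuously from $0$ to $\infty$ on $[0,1/\rho)$. Theorem 2 gives the false alarm rate, and the stated detection rate against the weakened signal $\sqrt t\,x$.

By (7), the acceptance region $\mathcal A$ is convex and symmetric. Anderson's inequality [16] says that $\mathbb P(\theta+\lambda x\in\mathcal A)$ is then nonincreasing in $\lambda\ge0$, for each fixed $x$. So the detection rate against $x$ is at least as large.

For the first assertion, pass to a subsequence on which $V$ converges in $[0,\infty]$. If the limit is finite, use Theorem 2 and the Neyman–Pearson lemma. If it is infinite, use the test above with $v$ arbitrarily large. ∎

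In the model of [1], $V$ may be replaced by

$$
V_0=-M^2\log\Big(1-\frac{NL}{M^2\sigma^4}\Big).
$$

This decreases with $M$ towards the value $NL/\sigma^4$ of the energy detector. It agrees with the observation in [1] that the gap between the two detectors narrows as sources are added.

### B. Evaluation for every observation is hard

**Theorem 6.** *Fix $a>0$. Given rational data, it is NP-hard to approximate $\log C(Y)$ within additive error $N^{1-a}$. This holds even if $\sigma=1$, $S$ is standard, and the entries $h_{im}$ are independent with variances $r(i)/M$, where $r(i)$ takes five values.*

We use the next lemma, proved in Appendix C. Independent sets were encoded by isotropic subspaces in [17], and related hardness results on matrix manifolds appear in [18].

**Lemma 3.** *Given a graph with $\nu$ vertices and independence number $\alpha^\star$, let $\gamma=10^{-6}\nu^{-9}$. One can construct in polynomial time, to any polynomial number of digits, matrices $0\preceq Z_1,\dots,Z_4\preceq2I$ of size $4\nu$ such that*

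$$
\mathrm{OPT}:=\max\sum_{k=1}^{2\nu}u_k^*Z_{w_k}u_k=2\nu+\gamma\alpha^\star .
$$

*The maximum is over orthonormal vectors $u_k$ and labels $w_k\in\{1,2,3,4\}$.*

*Proof of Theorem 6.* We first choose the gains. Let $\chi(r)=\prod_{w=1}^4(1+wr)^2$. Take the four-point Gauss quadrature for $dr/\chi(r)$ on $[0,1]$, with nodes $r_g\in(0,1)$ and weights $\lambda_g>0$. Put $c_g=\lambda_g\chi(r_g)$ and

$$
\psi(t)=\log(1+t)-\sum_{g=1}^4\frac{c_gt}{1+r_gt}.
$$

Then $\psi(t)/t$ is the quadrature error for $r\mapsto\chi(r)/(1+rt)$. This function is a polynomial of degree seven plus $\chi(-1/t)/(1+rt)$. The quadrature error of a smooth function is a positive constant times its eighth derivative at some point of $[0,1]$. Hence $\psi$ vanishes at $0,1,2,3,4$, and for $t\ge0$,

$$
\psi(t)\ge c\,\frac{t\prod_{w=1}^4(t-w)^2}{(1+t)^9}\ge c'\min\big\{1,\operatorname{dist}(t,\{0,\dots,4\})^2\big\},
\tag{12}
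$$

with absolute constants $c,c'>0$.

The matrix $(w/(1+r_gw))_{w,g}$ is a rescaled Cauchy matrix, so it is invertible. There are thus Hermitian matrices $E_g$ of norm $O(1)$ such that

$$
E(t)=\sum_g\frac{t\,E_g}{1+r_gt}\quad\text{satisfies}\quad E(w)=Z_w,\qquad w=1,\dots,4.
$$

The function $E$ is bounded and Lipschitz on $[0,\infty)$, with absolute constants. For small $\varepsilon$, the matrices $\Omega_g=c_gI+\varepsilon E_g$ are positive definite.

Take $L=4\nu$, $M=2\nu$ and $N=N_0+4L$. Give $N_0$ sensors the gain $1$ and the observation $0$. For each $g$, give $L$ sensors the gain $r_g$ and the block of observations $(N_0\Omega_g/r_g)^{1/2}$.

Given $X=S^*S/M$, the rows of $Y$ are independent with covariances $I+r(i)X$. Therefore

$$
C=\mathbb E\Big[e^{N_0\Psi(X)}\prod_g\det(I+r_gX)^{-L}\Big],
$$

where, in terms of the $M$ leading eigenpairs $(t_k,u_k)$ of $X$,

$$
\Psi(X)=\sum_g\operatorname{tr}\Omega_gX(I+r_gX)^{-1}-\log\det(I+X)=\sum_{k=1}^M\big[\varepsilon u_k^*E(t_k)u_k-\psi(t_k)\big].
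$$

By (12), rounding $t_k$ to the nearest of $0,\dots,4$ lowers its term by at most $O(\varepsilon^2)$. Since $E(0)=0\preceq Z_w$,

$$
\varepsilon\,\mathrm{OPT}\le\max\Psi\le\varepsilon\,\mathrm{OPT}+O(M\varepsilon^2).
$$

Take $\varepsilon$ to be a small constant times $\gamma/\nu$, so that the last term is at most $\varepsilon\gamma/10$.

The value $\varepsilon\,\mathrm{OPT}$ is attained at some $S$ with $\|X\|\le4$. On a ball of inverse polynomial radius around this $S$, the function $\Psi$ drops by at most $\varepsilon\gamma/10$. The probability of the ball and the determinant factors on it are at least $e^{-\operatorname{poly}(\nu)}$, independently of $N_0$. Thus

$$
|\log C-N_0\varepsilon\,\mathrm{OPT}|\le N_0\varepsilon\gamma/10+\operatorname{poly}(\nu).
$$

Choose $N_0$ polynomial in $\nu$ and so large that both $\operatorname{poly}(\nu)$ and $N^{1-a}$ are below $N_0\varepsilon\gamma/10$. The assumed approximation then determines $\alpha^\star$, which is NP-hard to compute.

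Finally, the logarithm of the integrand is Lipschitz in $Y$ and in the gains, near their chosen values, with a polynomial constant that is uniform in $X$. These data can therefore be rounded to rationals of polynomial length. ∎

Transposing the construction gives the same result for an i.i.d. channel and sources whose power varies in time. Its dimensions then satisfy $M\le N<L$, as in [1].

## VI. Discussion

The ideal extension of [1] would be an exact, efficiently computable formula for all covariances. Theorem 6 excludes this unless P = NP. Theorem 2 is compatible with that obstruction because it concerns observations drawn from one of the two hypotheses.

Theorems 2, 3 and 5 use only the bilinear representation (2). After whitening, they also cover Gaussian noise with any known nonsingular space-time covariance.

Some limits remain. We give no rate for the error in Theorem 2. When $V\to\infty$, we show that the determinant test is asymptotically optimal, but we do not approximate $C$ in relative terms. Channels with a nonzero mean, non-Gaussian symbols and unknown covariances are not treated.

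## VII. Conclusion

For arbitrary channel and signal covariances, the Bayesian detection ratio of weak sources is asymptotically an explicit constant divided by one determinant, and channel hardening is the exact condition for this. The same determinant handles unknown noise power and, when the noise power is known, attains the optimal detection rate at every SNR.

## Appendix A: Proof of Lemma 1

Put

$$
q_{ab}=\sum K(i,j,i',j')\big(\bar\xi^a_i\xi^b_{i'}-1_{a=b,\,i=i'}\big)\big(\eta^a_j\bar\eta^b_{j'}-1_{a=b,\,j=j'}\big),
$$

so that $U_a=q_{aa}$ and $Q_{ab}=q_{ab}+q_{ba}$. By Wick's formula, the joint cumulant of $q_{a_1b_1},\dots,q_{a_mb_m}$ is a sum of the terms

$$
I(\pi,\pi')=\sum_{i_1,j_1,\dots,i_m,j_m}\ \prod_{v=1}^mK(i_v,j_v,i_{\pi(v)},j_{\pi'(v)}).
$$

Here $\pi,\pi'$ range over the pairs of permutations without fixed points that generate a transitive group and satisfy $a_{\pi(v)}=a_{\pi'(v)}=b_v$. View such a pair as a connected graph without loops, with arrows $v\to\pi(v)$ and $v\to\pi'(v)$.

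For $m=2$ there is only one possible pair, and its value is $\beta^2$. Let $m\ge3$. Two adjacent vertices then share at most three arrows. Summing over their shared indices produces a Gram matrix of a matrix arrangement of the tensor $K$, because $K(i',j',i,j)=\overline{K(i,j,i',j')}$.

- If they share one or three arrows, this Gram matrix has Frobenius norm $\|\Gamma_1\|_F$ or $\|\Gamma_2\|_F$.
- If they share exactly two arrows of the same direction, its norm is $\|K^2\|_F$.

By (4), each of these norms is at most $\delta\beta^2$. Contract the remaining vertices one at a time. The Frobenius norm of a contraction of two tensors is at most the product of their norms, so $|I|\le\delta\beta^m$ in both cases.

Otherwise, every adjacent pair shares exactly two arrows of opposite directions, and the graph is a ring. If one such pair of arrows belongs to a single permutation, the next pair belongs to the other permutation. This leaves two possibilities.

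1. Both $\pi$ and $\pi'$ are involutions. Then $m$ is even and $I=\operatorname{tr}(F^*F)^{m/2}$.
2. The permutation $\pi$ is an $m$-cycle and $\pi'=\pi^{-1}$. Then $I=\operatorname{tr}G^m$.

Each kind contains $(m-1)!$ pairs, as one sees by listing the vertices around the ring, starting with $1,\pi(1)$.

In a ring, and also when $m=2$, a neighbor of a vertex labeled $(a,b)$ is labeled $(b,a)$. So any cumulant that involves two different unordered pairs $\{a,b\}$ tends to zero. For $m\ge3$, the $m$th cumulant of $U_a$ is

$$
(m-1)!\,\big[1_{m\text{ even}}\operatorname{tr}(F^*F)^{m/2}+\operatorname{tr}G^m\big]+o(1).
$$

That of $Q_{ab}$ is twice this for even $m$, and zero for odd $m$. The variances are $\beta^2$ and $2\beta^2$. Up to $o(1)$, these are the derivatives at zero of $W(\cdot)$ and $V(\cdot)$.

Each trace is at most $\beta^2\rho_0^{m-2}$ in modulus. The limiting moment generating series therefore converge for $|s|<1/\rho_0$, and the method of moments finishes the proof. ∎

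## Appendix B: Proof of Lemma 2

With $\zeta=(\xi,\eta)$, the measure integrated in (7) has density proportional to $e^{-\zeta^*B(y)\zeta}$. Call it $\mu$. Note that $\Lambda\le e^uC<\infty$ and that $U$ is a real polynomial of degree four.

Suppose first that $z^*B(y)z\le0$ for some $z\ne0$. On each real line parallel to $z$, the density is convex and positive. We claim that on each such line, the mass of $\{|U|\le\kappa u\}$ is at least twice the mass of $\{|U|\le u\}$.

If $U$ is constant on the line, either the latter set is empty or both masses are infinite. Otherwise, up to finitely many points, $\{|U|\le u\}$ consists of at most four bounded intervals. Let $J$ be one of largest mass. By convexity, beyond one endpoint of $J$ the density is at least its maximum on $J$. The adjacent interval of length $8|J|$ on that side has at least eight times the mass of $J$. By the Remez inequality, $|U|\le(4\cdot9)^4u=\kappa u$ on this interval, which proves the claim.

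Integrating over the lines gives $\Lambda+\Lambda'\ge2\Lambda$, contrary to the hypothesis. So $B(y)\succ0$, and $\mu_1=\mu/D$ is a Gaussian probability measure.

We now use the comparison lemma of [15, §2], in the log-concave form given by the remark in [15, §1]. For a log-concave probability measure $\mu_1$, a real polynomial $f$ of degree $d$, and $\lambda\ge1$, it states that

$$
\mu_1\big(|f|\ge(4\lambda)^du\big)\le\mu_1(|f|\ge u)^\lambda .
$$

Take $f=U$ and $\lambda=2$. Since $8^4\le\kappa$ and the level sets of $U$ are null,

$$
1-\frac{\Lambda+\Lambda'}D\le\Big(1-\frac\Lambda D\Big)^2 .
$$

This rearranges to $D\le\Lambda/(1-\Lambda'/\Lambda)$. The bound $\Lambda\le D$ is immediate. ∎

## Appendix C: Proof of Lemma 3

Define a symmetric matrix $J$ with $4\times4$ blocks of size $\nu$. Set $J_{12}=J_{23}=J_{34}=I$ and $J_{14}=\operatorname{diag}(1,\dots,\nu)$, and let $J_{13}$ be the adjacency matrix. The diagonal blocks and $J_{24}$ are zero. Then $\|J\|\le2\nu$.

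Split $(I+J/(8\nu))^{1/2}$ into column blocks $O_1,\dots,O_4$. Each $O_w$ is an isometry, and $O_w^*O_{w'}=J_{ww'}/(8\nu)$ for $w\ne w'$. Put

$$
Z_1=O_1O_1^*+\gamma I,\qquad Z_w=O_wO_w^*\quad(w=2,3,4).
$$

Given a maximum independent set, take the vectors $O_1e_i,O_3e_i$ for $i$ in the set, and $O_2e_i,O_4e_i$ for $i$ outside it. These $2\nu$ vectors are orthonormal. With the corresponding labels, their value is $2\nu+\gamma\alpha^\star$.

Conversely, take any family of value at least $2\nu$. Let $P_w$ be the projection onto the span of its vectors with label $w$, and let $d_w$ be its rank. The value is

$$
2\nu+\gamma d_1-\sum_w\|(I-O_wO_w^*)P_w\|_F^2 .
$$

It suffices to prove that $d_1\le\alpha^\star$.

Each norm in the sum is at most $\sqrt{2\nu\gamma}<1$. So the projection $\Pi_w$ onto the range of $O_w^*P_w$ has rank $d_w$. For a unit vector $z$ in that range, $O_wz$ is within $\sqrt{2\nu\gamma}$ of the range of $P_w$. The ranges of the $P_w$ are orthogonal, so for $w\ne w'$,

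$$
\|\Pi_wJ_{ww'}\Pi_{w'}\|\le\epsilon:=16\nu\sqrt{2\nu\gamma}<\frac1{40\nu^3}.
$$

The blocks $J_{12},J_{23},J_{34},J_{14}$ have all singular values at least one. Hence $d_w+d_{w'}\le\nu$ for these four pairs. As $\sum_w d_w=2\nu$, all four inequalities are equalities.

Projections of equal rank satisfy $\|\Pi-\Pi'\|=\|(I-\Pi)\Pi'\|$. Applying this along the three identity blocks gives $\|\Pi_3-\Pi_1\|\le2\epsilon$ and $\|\Pi_4-(I-\Pi_1)\|\le3\epsilon$. Therefore

$$
\|\Pi_1J_{14}(I-\Pi_1)\|\le4\nu\epsilon,\qquad \|\Pi_1J_{13}\Pi_1\|\le3\nu\epsilon .
$$

The first bound gives $\|[\Pi_1,J_{14}]\|\le4\nu\epsilon$. So each off-diagonal entry of $\Pi_1$ has modulus at most $4\nu\epsilon$, and $\Pi_1$ is within $4\nu^2\epsilon$ of its diagonal part. By Weyl's inequality, it is within $8\nu^2\epsilon<1$ of a coordinate projection $\Pi$, which must have rank $d_1$.

The second bound now gives $\|\Pi J_{13}\Pi\|\le19\nu^3\epsilon<1$. The $d_1$ coordinates of $\Pi$ therefore form an independent set. ∎
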